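\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\area}{area}

\title{The filling area conjecture for surfaces of small conformal defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gromov conjectured that an orientable Riemannian surface which fills a circle of length $2\pi$ without shortcuts has area at least $2\pi$. This is known in genus $0$ and $1$. We prove it in every genus for all fillings whose conformal class is within a fixed distance of that of a disc, as measured by a $\bar\partial$-energy. The distance does not depend on the genus, and the conformal factor is arbitrary. More generally, under the same hypothesis we prove the sharp relative Pu inequality for closed surfaces with an orientation-reversing involution. We also prove both inequalities whenever the handles can be cut off along curves whose squared lengths have small sum. The conjecture itself remains open.
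\end{abstract}

\section{Introduction}

How much of a space is determined by the distances between its boundary points? Michel~\cite{michel} conjectured that a simple Riemannian manifold is determined completely. In the discrete setting, Haslegrave~\cite{has} proved such a statement for non-positively curved quadrangulations of the disc. Haslegrave, Scott, Tamitegama and Tan~\cite{hstt} extended it to CAT(0) cube complexes in $\R^3$, and Chalopin and Chepoi~\cite{cc} to all finite CAT(0) cube complexes.

These discrete theorems compare two spaces from the same well-behaved class. A stronger form of the problem allows the competitor to have any topology and any curvature, and asks whether it can keep the boundary distances while using less volume. This is the minimal filling problem, which is also one of the main routes to Michel's conjecture~\cite{bi}. Its best known instance is two-dimensional. An \emph{isometric filling} is a compact connected orientable Riemannian surface $M$ whose boundary, with distances measured in $M$, is isometric to the circle $\R/2\pi\mathbb Z$. Gromov's \emph{filling area conjecture}~\cite{gromov} states that no isometric filling has smaller area than the round hemisphere.

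\begin{theorem}[Gromov~\cite{gromov}, Pu~\cite{pu}; Bangert, Croke, Ivanov and Katz~\cite{bcik}]
Every isometric filling of genus $0$ or $1$ has area at least $2\pi$.
\end{theorem}

Ivanov~\cite{ivanov} extended the genus $0$ case to Finsler discs, and Cossarini~\cite{cos} showed that the Finsler conjecture is equivalent to a statement about quadrangulations. In arbitrary genus, Chen, Li and Zhong~\cite{clz} proved the lower bound $5.40$, and Z\"ust~\cite{zust2} improved it to $5.5$. Z\"ust~\cite{zust1} also showed that a filling which agrees with the hemisphere near the boundary, and lies within Hausdorff distance $h$ of it, has area at least $2\pi-O(h^\xi)$ for every $\xi<2$.

Following~\cite{bcik}, we work with closed surfaces. Gluing two copies of $M$ by the antipodal map of the boundary gives a closed surface $S$ with an orientation-reversing isometric involution $\tau$ which moves every point by at least $\pi$. The conjecture would follow from the \emph{relative Pu inequality}, which asserts that every such surface of even genus has area at least $4\pi$. This inequality is proved in~\cite{bcik} for all metrics in a hyperelliptic conformal class, which suggests the following question.

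\begin{question}\label{q:main}
For which conformal classes does every metric satisfy the relative Pu inequality?
\end{question}

The delicate classes are those close to the sphere, where the inequality has no room to spare. We measure closeness by the \emph{conformal defect}
\[
D(S)=\inf_y\int_S|\bar\partial y|^2,
\]
where $y$ ranges over Lipschitz maps $S\to\Sph$ of degree $1$ with $y\circ\tau=-y$. This depends only on $\tau$ and the conformal class. Pu's length--area method gives $\area(S)\ge 16\pi^2/(4\pi+2D(S))$, which falls below $4\pi$ as soon as the defect is positive. Our main theorem removes this loss.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ with the following property. Let $S$ be a closed connected oriented smooth Riemannian surface, and let $\tau$ be an orientation-reversing isometric involution with $d(x,\tau x)\ge\pi$ for all $x$. If $D(S)<\delta$, then
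\[
\area(S)\ge4\pi,
\]
with equality only for the round unit sphere.
\end{theorem}

The hypothesis places no restriction on the genus or on the conformal factor. For example, take a symmetric family of small round discs in $\Sph$, of radii $r_i$, whose concentric doubles are disjoint. Replace each disc by any Riemann surface with connected boundary, keeping the symmetry. Collapsing the new pieces to points and stretching the surrounding annuli shows that $D=O(\sum r_i^2)$. If this sum is small, Theorem~\ref{thm:main} applies to every invariant metric on the resulting surface, including those for which the handles carry nearly all of the area. Some hypothesis is certainly needed: the flat torus $\R^2/(2\pi\mathbb Z\times\eps\mathbb Z)$ with $\tau(s,t)=(s+\pi,-t)$ has area $2\pi\eps$.

The same method applies when the handles are small in a metric sense.

\begin{theorem}\label{thm:short}
There is an absolute constant $\delta>0$ such that the conclusion of Theorem~\ref{thm:main} also holds if the condition $D(S)<\delta$ is replaced by the following. There is a $\tau$-invariant finite family of disjoint smooth simple closed curves, of lengths $\ell_i$ with $\sum\ell_i^2<\delta$, whose complement has a $\tau$-invariant planar component.
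\end{theorem}

For a filling $M$, let $D(M)$ be the defect of the closed surface obtained from it as above.

\begin{corollary}\label{cor:fill}
There is an absolute constant $\delta>0$ such that an isometric filling $M$ of any genus has area at least $2\pi$ in each of the following cases:
\begin{enumerate}
\item $D(M)<\delta$;
\item there are disjoint smooth simple closed curves in the interior of $M$, with $\sum\ell_i^2<\delta$, such that the component of their complement containing $\partial M$ is planar.
\end{enumerate}
\end{corollary}

So a counterexample to Gromov's conjecture must have topology of a definite size, both conformally and metrically. We do not settle the conjecture, and we do not compute $\delta$.

Section~\ref{sec:defs} contains definitions, and Section~\ref{sec:overview} reduces Theorem~\ref{thm:main} to four propositions. After two technical lemmas in Section~\ref{sec:tools}, these are proved in Sections~\ref{sec:round}--\ref{sec:exist}. Theorem~\ref{thm:short} and Corollary~\ref{cor:fill} are deduced in Section~\ref{sec:short}, and Section~\ref{sec:further} discusses what remains open.

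\section{Definitions}\label{sec:defs}

We write $d_0$ for the spherical distance on the unit sphere $\Sph\subset\R^3$ and $dq$ for its uniform probability measure. We put $g_0(z,q)=\frac\pi2-d_0(z,q)$. All implied constants are absolute.

\subsection{Symmetric surfaces}

Surfaces are closed and oriented. They may be disconnected, and may be glued from finitely many smooth Riemannian pieces along isometries of their boundaries. We use the area and coarea formulas and Stokes' theorem for Lipschitz maps without comment; see~\cite{federer}.

A \emph{symmetric surface} is a surface $S$ with an orientation-reversing isometric involution $\tau$. A map $f$ from $S$ to a Euclidean space is \emph{odd} if $f\circ\tau=-f$. A symmetric surface is \emph{admissible} if it is connected and $d(x,\tau x)\ge\pi$ for all $x$.

Let $y\colon S\to\Sph$ be Lipschitz. At a point of differentiability, identify both tangent planes with $\mathbb C$ using oriented orthonormal frames, and write
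\[
dy(w)=aw+b\bar w,\qquad J=\det dy=|a|^2-|b|^2 .
\]
Then $|\bar\partial y|=|b|$. If $y$ has degree $1$, then $\int_SJ=4\pi$. A dot denotes the real inner product, so $w\cdot w'=\operatorname{Re}(\bar ww')$.

\subsection{Kernels and balanced measures}

A \emph{kernel} on a symmetric surface is a continuous symmetric function $g\colon S\times S\to[-\frac\pi2,\frac\pi2]$ which is odd and $1$-Lipschitz in each variable, and satisfies $g(x,x)=\frac\pi2$. An admissible surface has the kernel
\begin{equation}\label{eq:kernel}
g(x,p)=\bigl(\tfrac\pi2-d(x,p)\bigr)_+-\bigl(\tfrac\pi2-d(x,\tau p)\bigr)_+ ,
\end{equation}
since the two terms are never both positive. On the round sphere this is $g_0$.

Given a kernel $g$ and a Borel probability measure $\mu$ on $S\times\Sph$ with second marginal $dq$, define
\[
Y_\mu(x)=\frac8\pi\int g(x,p)\,q\;d\mu(p,q)\in\R^3 .
\]
This map is odd and Lipschitz. The normalisation is chosen so that $\frac8\pi\int g_0(z,q)\,q\,dq=z$.

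\begin{definition}
The measure $\mu$ is \emph{balanced} if the following hold:
\begin{enumerate}
\item[(B1)] $|Y_\mu|\ge\frac9{10}$ everywhere, and $y=Y_\mu/|Y_\mu|$ has degree $1$;
\item[(B2)] $y(p)=q$ for $\mu$-almost every $(p,q)$;
\item[(B3)] $g(p,p')\ge\frac\pi2-\frac1{10}$ whenever $y(p)=y(p')$.
\end{enumerate}
\end{definition}

\subsection{Two ways to resemble the sphere}

For a Lipschitz map $Y\colon S\to\R^3$, let $V(Y)=\int_SY\cdot(\partial_1Y\times\partial_2Y)$, with derivatives taken in an oriented orthonormal frame. If $Y$ takes values in $\Sph$, then $V(Y)=4\pi\deg Y$. Call $Y$ \emph{short} if its coordinates are $1$-Lipschitz and take values in $[-1,1]$. In the next definition, $C_0$ is an absolute constant that will be fixed in Section~\ref{sec:round}.

\begin{definition}
An admissible surface $S$ is \emph{$\eta$-round} if there are a $\tau$-invariant Borel set $T\subseteq S$ and an odd Borel map $y\colon T\to\Sph$ such that:
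\begin{enumerate}
\item[(R1)] $\area(S\setminus T)\le\eta$;
\item[(R2)] $d(x,x')\le d_0(y(x),y(x'))+\eta$ for all $x,x'\in T$;
\item[(R3)] $|V(Y)-4\pi|\le\eta+C_0\int_T|Y-y|$ for every short map $Y$.
\end{enumerate}
\end{definition}

Since $d(x,x')\ge\pi-d(\tau x,x')$, condition (R2) implies
\begin{equation}\label{eq:twosided}
|d(x,x')-d_0(y(x),y(x'))|\le\eta\qquad(x,x'\in T).
\end{equation}

\begin{definition}
A symmetric surface is \emph{$\eps$-close} if it has a kernel $g$ and a continuous map $X\colon S\to\Sph$ of degree $1$ such that $|g(x,p)-g_0(X(x),X(p))|\le\eps$ for all $x,p\in S$.
\end{definition}

\section{Proof overview and discussion}\label{sec:overview}

The proof has four steps. The first turns conformal information into metric information on most of the surface, and the second removes the rest of the surface.

\begin{proposition}\label{prop:round}
For every $\eta>0$ there is $\delta>0$ such that every admissible surface with $D(S)<\delta$ and $\area(S)\le4\pi+\delta$ is $\eta$-round and has area at least $4\pi-\eta$.
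\end{proposition}

\begin{proposition}\label{prop:clean}
For every $\eps>0$ there is $\eta>0$ with the following property. If $S$ is smooth and $\eta$-round with $\area(S)\le4\pi$, then either $S$ is $\eps$-close, or there is an $\eps$-close surface of strictly smaller area.
\end{proposition}

The sharp constant comes from the remaining two steps.

\begin{proposition}\label{prop:ineq}
A symmetric surface with a kernel and a balanced measure has area at least $4\pi$. If equality holds, the associated map $y$ has $b=0$ and $|a|=1$ almost everywhere.
\end{proposition}

\begin{proposition}\label{prop:exist}
There is $\eps_0>0$ such that every $\eps_0$-close surface has a balanced measure.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta_0$ from Proposition~\ref{prop:clean} with $\eps=\eps_0$, and then $\delta$ from Proposition~\ref{prop:round} with $\eta=\eta_0$. Suppose that $\area(S)\le4\pi$, so that $S$ is $\eta_0$-round. By Propositions~\ref{prop:ineq} and~\ref{prop:exist}, no $\eps_0$-close surface has area less than $4\pi$. Proposition~\ref{prop:clean} therefore shows that $S$ is itself $\eps_0$-close, and so its area is exactly $4\pi$. The map $y$ from Proposition~\ref{prop:ineq} is then holomorphic of degree $1$ with $|a|=1$. Hence it is an isometry onto $\Sph$.
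\end{proof}

Proposition~\ref{prop:ineq} is a version of Pu's argument~\cite{pu}, in which one averages the lengths of the preimages of great circles under a map $y$. When $y$ is not conformal, that argument loses a multiple of $\int|b|^2$. For a balanced map, however, $b$ is a Fourier coefficient of the gradients of the same functions that bound those lengths from below. This produces a gain which outweighs the loss at every point.

Maps obtained by averaging distance functions go back to Besson, Courtois and Gallot~\cite{bcg} and to Burago and Ivanov~\cite{bi}. Stokes' theorem is applied to distance functions in the filling problem in~\cite{ivanov,zust1,clz}. Those arguments use distances from the boundary, or from the sphere at infinity. Here the distances are taken from interior points, which are in turn selected by the map being constructed; this is why a fixed point theorem is needed. The surgery in Proposition~\ref{prop:clean} is Gromov's device of cutting off thin parts of a surface~\cite{gromov}.

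\section{Technical toolbox}\label{sec:tools}

\subsection{Caps}

To \emph{cap} a simple closed curve of length $\ell$ is to attach along it a round hemisphere with boundary length $\ell$. The cap has area $\ell^2/2\pi$, and each of its points is within $\ell/4$ of the curve.

\begin{lemma}\label{lem:caps}
Let $Z_0$ be a compact connected Riemannian surface, possibly with boundary, with an isometric involution $\tau$ that moves every point by at least $\pi$. Let $Z$ be obtained by capping a $\tau$-invariant finite family of disjoint simple closed curves of length less than $2\pi$. Then $Z_0$ is isometrically embedded in $Z$, and $\tau$ extends to an isometric involution of $Z$ that moves every point by at least $\pi$. Every short map on $Z_0$ extends to a short map on $Z$, and the extension of an odd map can be taken to be odd.
\end{lemma}

\begin{proof}
A $\tau$-invariant simple closed curve has length at least $2\pi$. So the curves, and hence the caps, are exchanged in pairs. A path in a cap with both ends on its boundary can be replaced by a boundary arc that is no longer. This gives the isometric embedding.

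Any path from $x$ to $\tau x$ meets $Z_0$, say at $x'$. Its part after $x'$, followed by the $\tau$-image of its part before $x'$, joins $x'$ to $\tau x'$. So its length is at least $\pi$.

Finally, extend each coordinate of a short map to each cap by McShane's formula, and truncate it to $[-1,1]$. For an odd map, take the odd part of this extension.
\end{proof}

\subsection{Pencils of great circles}

Let $y\colon S\to\Sph$ be odd and Lipschitz. For almost every $q$, the fibre $y^{-1}(q)$ is finite and $y$ is differentiable with $J\ne0$ at each of its points. Write $\sigma(p)$ for the sign of $J(p)$, and $n_\pm(q)$ for the number of points of each sign in the fibre. If $\deg y=1$, then $n_+=n_-+1$ almost everywhere, and
\begin{equation}\label{eq:neg}
4\pi\int n_-\,dq=\int_S\max(-J,0)\le\int_S|b|^2 .
\end{equation}

For fixed $x\in S$, we use polar coordinates about $y(x)$:
\[
q=y(x)\cos r+v\sin r,\qquad r\in[0,\pi],\quad v\in T_{y(x)}\Sph,\quad|v|=1 .
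\]
Let $\av{\,\cdot\,}$ denote the average in which $r$ is uniform on $[0,\pi]$ and $v$ is uniform on the unit circle. Thus
\begin{equation}\label{eq:polar}
\int F\,dq=\tfrac\pi2\av{F\sin r}.
\end{equation}
The adjoint of $dy$ is $u\mapsto\bar au+b\bar u$.

\begin{lemma}\label{lem:pencil}
Let $(g_q)_{q\in\Sph}$ be a jointly measurable family of odd $1$-Lipschitz functions on $S$, and write $e=\nabla g_q(x)$. Then
\[
\int_S\av{e\cdot(\bar av-b\bar v)}=8\int\sum_{y(p)=q}\sigma(p)\,g_q(p)\;dq .
\]
\end{lemma}

\begin{proof}
Let $\omega_q$ be the $1$-form on $\Sph\setminus\{\pm q\}$ given by $\omega_q(w)=(iv\cdot w)/\sin r$. It is minus the angular form about $q$, and so it is closed. Its pullback is dual to the vector $i(\bar av-b\bar v)/\sin r$. Hence
\[
dg_q\wedge y^*\omega_q=\frac{e\cdot(\bar av-b\bar v)}{\sin r}\,d\!\area .
\]

Fix $q$ such that the fibres over $\pm q$ are as described above. Apply Stokes' theorem to $g_q\,y^*\omega_q$ outside small discs about the points of these fibres. Near such a point $p$ we have $|y^*\omega_q|\le c/d(p,\cdot)$ for some constant $c$, and small circles about $p$ are mapped to loops of winding number $\sigma(p)$. As the discs shrink, $p$ therefore contributes $2\pi\sigma(p)g_q(p)$ if $y(p)=q$, and $-2\pi\sigma(p)g_q(p)$ if $y(p)=-q$.

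Both $\tau$ and the antipodal map reverse orientation, so $\sigma(\tau p)=\sigma(p)$. Since $g_q$ is odd, we obtain
\[
\int_Sdg_q\wedge y^*\omega_q=4\pi\sum_{y(p)=q}\sigma(p)\,g_q(p).
\]
Now integrate over $q$, using \eqref{eq:polar}. Fubini's theorem applies because $\int dq/\sin r$ is finite.
\end{proof}

\section{From small defect to roundness}\label{sec:round}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
We write $o(1)$ for quantities that tend to $0$ with $\delta$, uniformly in $S$. Choose an odd Lipschitz map $y$ of degree $1$ with $\int|b|^2\le\delta$. Then $\int|a|^2\le4\pi+\delta$.

Let $N\subseteq\Sph$ consist of the points with more than one preimage, together with the exceptional null set from Section~\ref{sec:tools}. By \eqref{eq:neg} and the inequality $n_++n_-\le3n_-$, valid almost everywhere on $N$,
\begin{equation}\label{eq:N}
4\pi\int_Ndq\le\delta,\qquad\int_{y^{-1}(N)}|J|\le3\delta .
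\end{equation}
For $q\notin N$, let $p(q)$ be its preimage and put $g_q=g(\cdot,p(q))$, with $g$ as in \eqref{eq:kernel}. For $q\in N$, put $g_q=0$. Lemma~\ref{lem:pencil} gives
\begin{equation}\label{eq:flux1}
\int_S\av{e\cdot(\bar av-b\bar v)}\ge4\pi-\delta .
\end{equation}

\emph{The map $y$ is nearly isometric.} Since $|e|\le1$, inequality \eqref{eq:flux1} gives $\int(|a|+|b|)\ge4\pi-\delta$, and so $\int|a|\ge4\pi-o(1)$. Therefore
\[
0\le\int(|a|-1)^2\le\area(S)-4\pi+o(1).
\]
It follows that
\begin{equation}\label{eq:near}
\area(S)=4\pi+o(1),\qquad\int(|a|-1)^2=o(1),\qquad\int|J-1|=o(1).
\end{equation}

\emph{The functions $g_q$ are nearly spherical.} Expanding the square and using \eqref{eq:flux1},
\[
\int_S\av{|e-(\bar av-b\bar v)|^2}\le(4\pi+\delta)-2(4\pi-\delta)+(4\pi+2\delta)=5\delta .
\]
Put $\varphi_q=g_q-g_0(y(\cdot),q)$. This function is odd, it is bounded by $\pi$, and its gradient is $e-\bar av-b\bar v$. By the last estimate and \eqref{eq:polar},
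\[
\int\|\nabla\varphi_q\|_2^2\,dq=O(\delta).
\]

Define $\psi_q(z)=\sum_{y(p)=z}\sigma(p)\varphi_q(p)$ for $z\in\Sph$. For every smooth $1$-form $\omega$ on $\Sph$,
\[
\Bigl|\int_{\Sph}\psi_q\,d\omega\Bigr|=\Bigl|\int_Sd\varphi_q\wedge y^*\omega\Bigr|\le\|\omega\|_\infty\,\|\nabla\varphi_q\|_2\,\bigl\||a|+|b|\bigr\|_2 .
\]
So $\psi_q$ has total variation $O(\|\nabla\varphi_q\|_2)$. It is odd and hence has mean zero, so the Poincar\'e inequality on $\Sph$ gives $\|\psi_q\|_1=O(\|\nabla\varphi_q\|_2)$. Outside $y^{-1}(N)$ we have $\varphi_q=\psi_q\circ y$. Together with \eqref{eq:N} and \eqref{eq:near}, this shows that
\[
\int_S\int|\varphi_q|\,dq\le\kappa^2
\]
for some $\kappa=o(1)$, which we may assume is at least $\delta$. Let
\[
T=\Bigl\{x\in S:\int|\varphi_q(x)|\,dq\le\kappa\Bigr\}.
\]
This set is $\tau$-invariant and $\area(S\setminus T)\le\kappa$, which gives (R1).

\emph{Distances in $T$.} Let $x,x'\in T$ with $d_0(y(x),y(x'))\le1$. The set of $q$ which lie in $N$, or for which $|\varphi_q(x)|$ or $|\varphi_q(x')|$ exceeds $\sqrt\kappa$, has measure at most $3\sqrt\kappa$. So we can choose $q$ outside this set with $d_0(q,y(x))=o(1)$. Then
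\[
g(x,p(q))\ge\tfrac\pi2-o(1),\qquad g(x',p(q))\ge\tfrac\pi2-d_0(y(x),y(x'))-o(1)>0 .
\]
By \eqref{eq:kernel} and the triangle inequality, $d(x,x')\le d_0(y(x),y(x'))+o(1)$.

The map $y$ is onto, and $y(S\setminus T)$ has area $o(1)$ by \eqref{eq:near}. So $y(T)$ is $o(1)$-dense in $\Sph$. Splitting a spherical geodesic into four equal parts now gives (R2) for all pairs in $T$.

\emph{Volume.} Let $Y$ be short and put $Y_t=y+t(Y-y)$. By Stokes' theorem,
\[
\frac d{dt}V(Y_t)=3\int_S(Y-y)\cdot(\partial_1Y_t\times\partial_2Y_t).
\]
The cross product is $O(1+(|a|-1)^2+|b|^2)$, the map $Y-y$ is bounded, and $V(y)=4\pi$. Hence $|V(Y)-4\pi|\le C_0\int_T|Y-y|+o(1)$ for an absolute constant $C_0$. This is (R3).
\end{proof}

\section{Cleaning}\label{sec:clean}

\begin{proof}[Proof of Proposition~\ref{prop:clean}]
Let $\gamma>0$ be small and put $\eta=\gamma^2/4$. We find an $O(\gamma)$-close surface which is either $S$ itself or has smaller area. This suffices.

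\emph{Choosing where to cut.} Choose a smooth $\tau$-invariant function $h$ with $|h-d(\cdot,T)|\le\gamma/10$ and $|\nabla h|\le2$. Let $A(t)$ be the area of $\{h>t\}$ and let $L(t)$ be the length of $\{h=t\}$. Then $A(2\gamma)\le\eta$, and $-A'\ge L/2$ almost everywhere. If $A(3\gamma)=0$, then $h\le3\gamma$ everywhere, and we put $\widetilde S=Z=S$.

Otherwise, there is a regular value $t\in(2\gamma,3\gamma)$ with
\[
L(t)^2<2\pi A(t).
\]
Indeed, if there were none, then $\sqrt A$ would decrease on this interval at rate at least $\sqrt{\pi/8}>\frac12$. As $\sqrt{A(2\gamma)}\le\gamma/2$, this would force $A(3\gamma)=0$.

Let $Z$ be obtained from $S$ by capping every component of $\{h=t\}$, and let $\widetilde S\subseteq Z$ be the union of $\{h\le t\}$ and the caps. Since $L(t)<2\gamma$, Lemma~\ref{lem:caps} applies. The space $\widetilde S$ is a symmetric surface. The caps have total area at most $L(t)^2/2\pi<A(t)\le\eta$, so $\area(\widetilde S)<\area(S)$.

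In both cases, every point of $\widetilde S$ lies within $4\gamma$ of $T$ in $Z$.

\emph{The kernel.} Define $g$ by \eqref{eq:kernel}, using distances in $Z$. By Lemma~\ref{lem:caps}, its restriction to $\widetilde S\times\widetilde S$ is a kernel.

\emph{The map to the sphere.} For each coordinate $y_j$ of $y$, take the function
\[
x\mapsto\inf_{x'\in T}\bigl(y_j(x')+d(x,x')\bigr),
\]
truncate it to $[-1,1]$, and take its odd part. This gives an odd short map $Y$ on $S$, and by \eqref{eq:twosided} it is within $O(\eta)$ of $y$ on $T$. Extend it to $Z$ by Lemma~\ref{lem:caps}.

If $x\in\widetilde S$ is within $4\gamma$ of $x'\in T$, then $Y(x)=y(x')+O(\gamma)$. So $|Y|=1+O(\gamma)$ on $\widetilde S$, and we can define $X=Y/|Y|$ there. By \eqref{eq:twosided},
\[
g(x,p)=g_0(X(x),X(p))+O(\gamma)\qquad(x,p\in\widetilde S).
\]

It remains to find the degree of $X$. By (R3), $V(Y|_S)=4\pi+O(\eta)$. The surfaces $S$ and $\widetilde S$ differ in sets of area at most $\eta$, so the same estimate holds for $V(Y|_{\widetilde S})$. Therefore
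\[
4\pi\deg X=\int_{\widetilde S}\frac{Y\cdot(\partial_1Y\times\partial_2Y)}{|Y|^3}=4\pi+O(\gamma),
\]
and $\deg X=1$ when $\gamma$ is small.
\end{proof}

\section{Balanced measures}\label{sec:balanced}

\begin{proof}[Proof of Proposition~\ref{prop:ineq}]
Disintegrate $\mu$ into probability measures $\mu_q$ on $S$, and put $g_q=\int g(\cdot,p)\,d\mu_q(p)$. These functions are odd and $1$-Lipschitz, and $Y_\mu=\frac8\pi\int g_q\,q\,dq$. Write $s=|Y_\mu|$ and $e=\nabla g_q$, and put
\[
\Phi=\av{e\cdot(\bar av-b\bar v)} .
\]
We bound $2\Phi-J$ from below on average, and from above at each point.

\emph{The lower bound.} By (B2), the measure $\mu_q$ is supported on $y^{-1}(q)$ for almost every $q$. If this fibre is a single point $p$, then $g_q(p)=\frac\pi2$. Otherwise $n_+\le2n_-$, and (B3) shows that $g_q$ takes values in $[\frac\pi2-\frac1{10},\frac\pi2]$ on the fibre. In both cases,
\[
\sum_{y(p)=q}\sigma(p)\,g_q(p)\ge\frac\pi2-\frac{n_-(q)}5 .
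\]
Lemma~\ref{lem:pencil} and \eqref{eq:neg} now give $\int\Phi\ge4\pi-\frac2{5\pi}\int|b|^2$. Since $\int J=4\pi$,
\begin{equation}\label{eq:lower}
\int_S(2\Phi-J)\ge4\pi-\frac4{5\pi}\int_S|b|^2 .
\end{equation}

\emph{The upper bound.} At almost every $x$, we may differentiate $Y_\mu$ under the integral sign. The vector $s\,dy(w)$ is the component of $dY_\mu(w)$ orthogonal to $y$, and the corresponding component of $q$ is $v\sin r$. Put $m=2\sin^2r$. By \eqref{eq:polar},
\[
s\,dy(w)=2\av{m\,(e\cdot w)\,v}=\av{m\,\bar ev}w+\av{m\,ev}\bar w .
\]
Thus $sb=\av{m\,ev}$, and so
\[
\av{m\;e\cdot(b\bar v)}=s|b|^2 .
\]
We add and subtract twice this quantity, and use $2\,e\cdot u\le1+|u|^2$:
\begin{align*}
2\Phi&=2\av{e\cdot\bigl(\bar av+(m-1)b\bar v\bigr)}-2s|b|^2\\
&\le1+\av{|\bar av+(m-1)b\bar v|^2}-2s|b|^2\\
&=1+|a|^2+\tfrac12|b|^2-2s|b|^2 .
\end{align*}
In the last line the cross term vanishes on averaging over $v$, and $\av{(m-1)^2}=\av{\cos^22r}=\frac12$. By (B1),
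\begin{equation}\label{eq:upper}
2\Phi-J\le1-\bigl(2s-\tfrac32\bigr)|b|^2\le1-\tfrac3{10}|b|^2 .
\end{equation}

Combining \eqref{eq:lower} and \eqref{eq:upper} gives
\[
\area(S)\ge4\pi+\Bigl(\frac3{10}-\frac4{5\pi}\Bigr)\int_S|b|^2,
\]
and the constant in brackets is positive. If $\area(S)=4\pi$, then $b=0$ and $2\Phi-J=1$ almost everywhere. But $b=0$ implies $2\Phi-J\le2|a|-|a|^2$, so $|a|=1$.
\end{proof}

\section{Existence of balanced measures}\label{sec:exist}

We obtain $\mu$ as a fixed point. The linearisation of the problem is the following operator on square-integrable tangent vector fields on $\Sph$. Norms are taken with respect to $dq$.

For $z\ne\pm q$, let $r=d_0(z,q)$. Let $v$ be the unit vector at $z$ pointing towards $q$, and $v'$ the unit vector at $q$ pointing towards $z$. Define
\[
(K\xi)(z)=\frac8\pi\int\bigl(v'\cdot\xi(q)\bigr)\,v\sin r\;dq .
\]
The integral kernel of $K$ is bounded, and continuous away from $z=\pm q$. So there is a modulus of continuity $\varpi$ such that
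\begin{equation}\label{eq:Kcont}
|K\xi(z)|\le\tfrac8\pi\|\xi\|_2,\qquad|K\xi(z)-K\xi(z')|\le\varpi(|z-z'|)\,\|\xi\|_2 .
\end{equation}
A \emph{rotation field} is a field $q\mapsto Aq$ with $A$ antisymmetric.

\begin{lemma}\label{lem:K}
The operator $K$ acts as $-1$ on rotation fields, and has norm $\theta<1$ on their orthogonal complement.
\end{lemma}

\begin{proof}
We have
\[
\int K\xi\cdot\xi'\,dz=\frac8\pi\iint\bigl(v'\cdot\xi(q)\bigr)\bigl(v\cdot\xi'(z)\bigr)\sin r\;dq\,dz ,
\]
so $K$ is self-adjoint. It is compact because its kernel is bounded. Since $\int\sin r\,dq=\frac\pi4$ and the average of $(v\cdot u)^2$ over $v$ is $\frac12|u|^2$, the Cauchy--Schwarz inequality gives $\|K\|\le1$.

If $K\xi=\pm\xi$, then equality holds in that inequality. Multiplying by $\sin r$, we get $z\cdot\xi(q)=\pm q\cdot\xi(z)$ for almost every $(z,q)$. Fixing three linearly independent values of $z$ shows that $\xi$ is linear in $q$. As $\xi$ is tangent to the sphere, it is a rotation field.

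Conversely, if $\xi(q)=Aq$ is a rotation field, then $v'\cdot\xi(q)=-v\cdot Az$, and so $K\xi=-\xi$. The lemma follows from the spectral theorem.
\end{proof}

We use the Kakutani--Fan--Glicksberg theorem~\cite{fan,glick}: a set-valued map from a non-empty compact convex subset of a Hausdorff locally convex space to itself, with closed graph and non-empty convex values, has a fixed point.

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $\rho>0$ be a sufficiently small absolute constant, and put $\eps_0=\rho^2$. Let $\mathcal P$ be the set of Borel probability measures $\mu$ on $S\times\Sph$ with second marginal $dq$ such that
\[
|X(p)-q|\le3\rho\ \text{ on the support of }\mu,\qquad\int|X(p)-q|^2\,d\mu\le\rho^2 .
\]
This set is convex and weak-$*$ compact. It is non-empty because $X$ is onto and so has a Borel section.

For $\mu\in\mathcal P$, let $\xi(q)$ be the component of $\int(X(p)-q)\,d\mu_q(p)$ tangent to $\Sph$ at $q$. Then $\|\xi\|_2\le\rho$. Write $\xi(q)=Aq+\xi^\perp(q)$, with $\xi^\perp$ orthogonal to the rotation fields, and put $R_\mu=\exp A$. Note that $|A|=O(\rho)$, and that $A$ depends continuously on $\mu$.

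\begin{claim}
For $\mu\in\mathcal P$ we have $|Y_\mu|=1+O(\rho)$, and the map $y_\mu=R_\mu Y_\mu/|Y_\mu|$ satisfies
\[
y_\mu(x)=X(x)+(K\xi^\perp)(X(x))+O(\rho^2).
\]
\end{claim}

To prove the claim, put $z=X(x)$. For $q'\in\Sph$ with $|q'-q|=t$, we have
\[
g_0(z,q')=g_0(z,q)+v'\cdot(q'-q)+O(t^2/\sin r).
\]
When $t\le\frac14\sin r$, this is Taylor's theorem. Otherwise it follows from the Lipschitz property of $g_0$. Take $q'=X(p)$ and integrate against $q\,d\mu$. Since $\int dq/\sin r$ is finite and $S$ is $\rho^2$-close,
\[
Y_\mu(x)=z+\frac8\pi\int\bigl(v'\cdot\xi(q)\bigr)\,q\;dq+O(\rho^2).
\]
The middle term is $O(\rho)$, and its component orthogonal to $z$ is $K\xi(z)$. By Lemma~\ref{lem:K}, this equals $-Az+K\xi^\perp(z)$. Normalising and applying $R_\mu$ proves the claim.

\emph{The fixed point.} By the claim and \eqref{eq:Kcont}, and since $8/\pi<3$, we have $|y_\mu-X|\le3\rho$. In particular, $y_\mu$ has degree $1$ and is onto.

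Let $\Gamma(\mu)$ be the set of probability measures with second marginal $dq$ that are supported on $\{(p,q):y_\mu(p)=q\}$. This set is non-empty and convex. For $\mu'\in\Gamma(\mu)$, the claim, \eqref{eq:Kcont} and Lemma~\ref{lem:K} give
\[
\Bigl(\int|X(p)-q|^2\,d\mu'\Bigr)^{1/2}\le\|K\xi^\perp\|_2+\varpi(3\rho)\rho+O(\rho^2)\le\bigl(\theta+\varpi(3\rho)+O(\rho)\bigr)\rho\le\rho .
\]
Thus $\Gamma(\mu)\subseteq\mathcal P$. The maps $Y_\mu$ are equicontinuous, so $\mu\mapsto y_\mu$ is continuous in the uniform norm. Hence $\Gamma$ has closed graph, and there is a measure $\mu\in\Gamma(\mu)$.

\emph{The rotation is trivial.} Since $g$ is symmetric,
\[
\int Y_\mu(p)\times q\;d\mu=\frac8\pi\iint g(p,p')\,q'\times q\;d\mu(p,q)\,d\mu(p',q')=0 .
\]
On the support of $\mu$ we have $Y_\mu(p)=|Y_\mu(p)|\,R_\mu^{-1}q$. Suppose that $R_\mu$ is a rotation through an angle $\alpha\in(0,\pi)$ about a unit vector $n$. Then
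\[
n\cdot(R_\mu^{-1}q\times q)=\bigl(1-(n\cdot q)^2\bigr)\sin\alpha,
\]
which is positive almost everywhere, a contradiction. As $R_\mu$ is close to the identity, it is the identity.

Hence $y_\mu=Y_\mu/|Y_\mu|$, and (B1) and (B2) hold. Finally, if $y_\mu(p)=y_\mu(p')$, then $|X(p)-X(p')|\le6\rho$. So $g(p,p')\ge\frac\pi2-O(\rho)$, which gives (B3).
\end{proof}

\section{Short handles and fillings}\label{sec:short}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Suppose that $\area(S)\le4\pi$. By the argument of Section~\ref{sec:overview}, it is enough to show that $S$ is $o(1)$-round as $\delta\to0$.

Let $U$ be the $\tau$-invariant planar component. Complete $U$ in its intrinsic metric and cap each boundary circle. By Lemma~\ref{lem:caps}, this gives an admissible surface $S'$ homeomorphic to the sphere. Each curve gives at most two caps, so the caps have total area at most $\delta/\pi$.

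By uniformisation, a smooth sphere with a free anti-conformal involution has defect $0$. The metric of $S'$ is continuous in collar coordinates along the seams. Approximating it uniformly by smooth invariant metrics therefore shows that $D(S')=0$.

By Proposition~\ref{prop:round}, the surface $S'$ is $o(1)$-round, with data $(T',y)$ say, and $\area(S')\ge4\pi-o(1)$. In particular, $\area(S\setminus U)=o(1)$. Put $T=T'\cap U$, regarded as a subset of $S$. Then (R1) holds. So does (R2), because distances between points of $U$ are no larger in $S$ than in $S'$.

For (R3), let $Y$ be a short map on $S$. Its restriction to $U$ extends to a short map $Y'$ on $S'$. The two maps agree outside sets of area $o(1)$. Hence
\[
V(Y)=V(Y')+o(1),\qquad\int_{T'}|Y'-y|=\int_T|Y-y|+o(1),
\]
and (R3) for $S$ follows from (R3) for $S'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fill}]
Glue $M$ to a second copy of itself, identifying the boundary point $t$ of one copy with the boundary point $t+\pi$ of the other. Let $S$ be the resulting surface, and let $\tau$ exchange the two copies. This involution preserves the direction of the seam and exchanges its sides, so it reverses orientation.

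Any path from $x$ to $\tau x$ meets the seam. As in Lemma~\ref{lem:caps}, it can be rearranged into a path of the same length between antipodal points of the seam. Each excursion of that path into a copy of $M$ is at least as long as the shorter seam arc between its ends. So the path has length at least $\pi$, and $S$ is admissible.

Suppose that $\area(M)<2\pi$. The metric of $S$ is continuous in collar coordinates. For any $\kappa>0$, we can therefore replace it by a smooth invariant metric lying between it and its multiple by $1+\kappa$. The new surface is admissible. Areas, squared lengths and the quantity $4\pi+2D$ change by a factor of at most $1+\kappa$. For small $\kappa$, this contradicts Theorem~\ref{thm:main} in the first case. In the second case it contradicts Theorem~\ref{thm:short}, applied to the given curves and their $\tau$-images, provided that the constant in the corollary is at most half of the constant in that theorem.
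\end{proof}

\section{Further work}\label{sec:further}

The filling area conjecture remains open. Closeness to the sphere plays no part in Proposition~\ref{prop:ineq} beyond conditions (B1) and (B3), and the pointwise estimate \eqref{eq:upper} is useful whenever $|Y_\mu|>\frac34$. The difficulty lies in regions where $|Y_\mu|$ is smaller than this. Our cleaning step removes such regions only when their area is small.

\begin{question}
Does a sequence of isometric fillings whose areas approach the infimum, over all genera, necessarily have conformal defect less than the constant of Corollary~\ref{cor:fill}?
\end{question}

A positive answer for one such sequence would prove the conjecture. An explicit value of $\delta$ would be a natural first step.

Orientability is used through the signs in Lemma~\ref{lem:pencil}, and we do not know whether Corollary~\ref{cor:fill} holds for non-orientable fillings. The Euclidean norm on tangent planes is essential for \eqref{eq:upper}, so the method also does not reach Cossarini's discrete conjecture~\cite{cos}. That conjecture predicts at least $\binom n2$ faces in any quadrangulated surface that fills a cycle of length $2n$ without shortcuts.

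\begin{question}
Is there an analogue of Corollary~\ref{cor:fill} for quadrangulations whose handles can be cut off along cycles of lengths $\ell_i$ with $\sum\ell_i^2<\delta n^2$?
\end{question}

\begin{thebibliography}{99}
\bibitem{bcik} V. Bangert, C. Croke, S. Ivanov and M. Katz, Filling area conjecture and ovalless real hyperelliptic surfaces, \emph{Geom. Funct. Anal.} 15 (2005), 577--597.
\bibitem{bcg} G. Besson, G. Courtois and S. Gallot, Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative, \emph{Geom. Funct. Anal.} 5 (1995), 731--799.
\bibitem{bi} D. Burago and S. Ivanov, Boundary rigidity and filling volume minimality of metrics close to a flat one, \emph{Ann. of Math.} 171 (2010), 1183--1211.
\bibitem{cc} J. Chalopin and V. Chepoi, Boundary rigidity of finite CAT(0) cube complexes, \emph{J. Combin. Theory Ser. B} 169 (2024), 352--366.
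\bibitem{clz} L. Chen, X. Li and Y. Zhong, A Fourier approach to Gromov's filling area conjecture, arXiv:2609.08251.
\bibitem{cos} M. Cossarini, Discrete surfaces with length and area and minimal fillings of the circle, arXiv:2009.02415.
\bibitem{fan} K. Fan, Fixed-point and minimax theorems in locally convex topological linear spaces, \emph{Proc. Nat. Acad. Sci. USA} 38 (1952), 121--126.
\bibitem{federer} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{glick} I. Glicksberg, A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points, \emph{Proc. Amer. Math. Soc.} 3 (1952), 170--174.
\bibitem{gromov} M. Gromov, Filling Riemannian manifolds, \emph{J. Differential Geom.} 18 (1983), 1--147.
\bibitem{has} J. Haslegrave, Determining triangulations and quadrangulations by boundary distances, \emph{J. Combin. Theory Ser. B} 163 (2023), 233--255.
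\bibitem{hstt} J. Haslegrave, A. Scott, Y. Tamitegama and J. Tan, Boundary rigidity of 3D CAT(0) cube complexes, \emph{European J. Combin.} 124 (2025), 104077.
\bibitem{ivanov} S. Ivanov, Filling minimality of Finslerian 2-discs, \emph{Proc. Steklov Inst. Math.} 273 (2011), 176--190.
\bibitem{michel} R. Michel, Sur la rigidit\'e impos\'ee par la longueur des g\'eod\'esiques, \emph{Invent. Math.} 65 (1981), 71--83.
\bibitem{pu} P. M. Pu, Some inequalities in certain nonorientable Riemannian manifolds, \emph{Pacific J. Math.} 2 (1952), 55--71.
\bibitem{zust1} R. Z\"ust, The Riemannian hemisphere is almost calibrated in the injective hull of its boundary, arXiv:2104.04498.
\bibitem{zust2} R. Z\"ust, Examples of absolutely minimal polyhedral chains in maximum norm spaces, arXiv:2610.29593.
\end{thebibliography}

\end{document}
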